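\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}[section]
\newtheorem{example}{Example}[section]

\title{\bf\Large The Du--Kleitman problem on sets of given diameter in a box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1990, Du and Kleitman studied the following question: among the subsets of a box in
$\mathbb Z^n$ with Manhattan diameter at most $d$, is there always a largest one that lies in a ball
of radius $d/2$? They left it open for certain values of $d$ when several sides contain an odd number of
lattice points. In this paper, we determine the largest size of such a subset for every box and every $d$.
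It is attained by one of at most $n/2+1$ explicit sets, each obtained from a ball by intersecting it with
one neighbourhood of the central cube of the box and then adding another. If $d$ is even or some side has an even
number of points, the same list contains an optimal set for every symmetric unimodal weight.
As a consequence, the answer to the question is negative. For instance, in
$\{0,1\}^9\times\{-1,0,1\}^3$ the maximum for $d=12$ is $6916$, and every ball of radius $6$, with any real
centre, has fewer points. Our result extends the theorems of Kleitman, Du--Kleitman and Ahlswede--Cai--Zhang on
boxes and the grid theorem of Bollob\'as--Leader.
\end{abstract}

\section{Introduction}

Write $[a,b]$ for the set of integers from $a$ to $b$, and $[n]$ for $[1,n]$. For an integer $q\ge0$ let
$I_q=\{a\in\mathbb Z:-q/2<a\le q/2\}$, an interval with $q$ points. A \textit{box} is a set
$$
Q=I_{q_1}\times\cdots\times I_{q_n},\qquad q_1,\dots,q_n\ge2 .
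$$
Its $i$th side is \textit{even} or \textit{odd} according to the parity of $q_i$. We always number the sides so that
the even ones are the first $e$, where $0\le e\le n$. Let $\|x\|=\sum_i|x_i|$. The \textit{diameter} of
$A\subseteq Q$ is the largest value of $\|x-x'\|$ with $x,x'\in A$. For $z\in\mathbb R^n$, the \textit{ball} with
centre $z$ and radius $R$ is $B(z,R)=\{x\in Q:\|x-z\|\le R\}$.

Isodiametric theorems are the metric counterpart of intersection theorems. Kleitman \cite{K66} proved that in
$\{0,1\}^n$ a largest set of diameter at most $d<n$ is the ball of radius $d/2$ about a vertex if $d$ is even, and
about the midpoint of an edge if $d$ is odd. There are two natural extensions to larger alphabets. For the Hamming
metric, the problem was solved by Ahlswede and Khachatrian \cite{AK98}. For the Manhattan metric, it was taken up
by Kleitman and Fellows \cite{KF}, and then by Du and Kleitman \cite{DK}, whose paper concerns the following
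question.

\begin{problem}[Du--Kleitman \cite{DK}]\label{DK}
Let $Q$ be a box and let $d\ge0$ be an integer. Is there always a point $z\in\mathbb R^n$ such that $B(z,d/2)$ is a
largest subset of $Q$ of diameter at most $d$?
\end{problem}

Du and Kleitman gave a positive answer when all sides are even. For a box with $s\ge1$ odd sides they obtained a
similar result for all but $s-1$ values of $d$, and left those values open. (They measure a side by its length
$q_i-1$, so their parities are opposite to ours.) Ahlswede, Cai and Zhang \cite{ACZ} determined the maximum for
large classes of boxes, including those whose sides all have the same parity. Bollob\'as and Leader \cite{BL} solved the
problem for equal sides, and also for the even torus. See \cite{Ko} for recent work on a related lattice. To our
knowledge, the problem for a general box with sides of both parities has remained open.

In this paper, we solve it for all boxes. The \textit{core} of $Q$ is the cube $C=\{0,1\}^e\times\{0\}^{n-e}$.
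Let $N_\tau$ be the set of points of $Q$ at distance at most $\tau$ from $C$, so that $N_\tau=\emptyset$ for
$\tau<0$. Put $z_d=0$ for even $d$, and $z_d=(\frac12,0,\dots,0)$ for odd $d$. For an integer $\tau$ with
$(d-e)/2\le\tau\le d/2$, define the \textit{truncated ball}
$$
T_\tau=\big(B(z_d,d/2)\cap N_\tau\big)\cup N_{d-e-\tau}.
$$
This set has diameter at most $d$. Indeed, $T_\tau\subseteq N_\tau$, and since $C$ has diameter $e$, every point of
$N_{d-e-\tau}$ is within distance $d$ of every point of $N_\tau$.

We also allow non-uniform measures. Let $o$ be the centre of $Q$; its first $e$ coordinates are $\frac12$ and the others
are $0$. A weight $\mu:Q\to[0,\infty)$ is \textit{symmetric unimodal} if $\mu(x)$ is a function of
$|x_1-o_1|,\dots,|x_n-o_n|$ that is non-increasing in each of them. Examples are the counting measure and any product of
symmetric unimodal distributions on the sides. Our main result is as follows.

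\begin{theorem}\label{main}
Let $Q$ be a box with $e$ even sides, let $d\ge0$ be an integer, and let $A\subseteq Q$ have diameter at most $d$.
\begin{itemize}
\item[(1)] If $d$ is even or $e\ge1$, then for every symmetric unimodal weight $\mu$,
$$
\mu(A)\le\max_{(d-e)/2\le\tau\le d/2}\mu(T_\tau).
$$
\item[(2)] If $d$ is odd, $e=0$ and $q_1=\max_iq_i$, then $|A|\le|B(z_d,d/2)|$.
\end{itemize}
\end{theorem}

Both bounds are attained. Boxes with $e=0$ were settled, for the counting measure, in \cite{ACZ}; we prove
part (2) only to make the solution self-contained. The sizes in part (1) are explicit. Let $r=\lfloor d/2\rfloor$, let
$\ell=e$ for even $d$ and $\ell=e-1$ for odd $d$, and put $b(k)=\sum_{i\le k}\binom{\ell}{i}$. Define $c_w$ by
\begin{equation}\label{gf}
\sum_wc_w\xi^w=\prod_{i\le e}\big(1+\xi+\cdots+\xi^{q_i/2-1}\big)\prod_{i>e}\big(1+2\xi+\cdots+2\xi^{(q_i-1)/2}\big).
\end{equation}
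Then
\begin{equation}\label{size}
|T_\tau|=2^e\sum_{w\le d-e-\tau}c_w+2^{e-\ell}\sum_{d-e-\tau<w\le\tau}b(r-w)\,c_w .
\end{equation}

The truncation cannot be dispensed with. Our second result answers Problem \ref{DK} in the negative.

\begin{theorem}\label{noball}
Let $e\ge9$ be odd, let $Q=\{0,1\}^e\times\{-1,0,1\}^3$ and let $d=e+3$. The largest size of a subset of $Q$ of diameter
at most $d$ is
$$
13\cdot2^e+2\sum_{i\le(e-3)/2}\binom ei ,
$$
and it is attained by $B(0,d/2)\cup C$. For every $z\in\mathbb R^{e+3}$, the ball $B(z,d/2)$ is strictly smaller.
Moreover, as $e\to\infty$ the maximum is $(14-o(1))2^e$, whereas every such ball has at most
$(14-\frac18)2^e$ points.
\end{theorem}

Theorem \ref{main} also recovers the positive answer outside a window of $s-1$ diameters, where $s=n-e$ is the number
of odd sides. The diameter in Theorem \ref{noball} is the first value in this window.

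\begin{corollary}[cf.\ \cite{DK}]\label{window}
Let $e\ge1$ and $L=\sum_i\lfloor(q_i-1)/2\rfloor$. If $d\notin[L+e,L+n-2]$, then some ball of radius $d/2$ is a
largest subset of $Q$ of diameter at most $d$.
\end{corollary}

Our method is taken from the proof of the Suda--Tanaka--Tokushige conjecture by Wu and Feng \cite{WF}, which combines
shifting with the generating set method of Ahlswede and Khachatrian \cite{AK97} (see also \cite{Fi}). Their basic
step \cite[Lemma 2.5]{WF} takes two layers of the boundary of a shifted family, enlarges one and discards the other.
Of the two ways to do this, one does not decrease the measure. We apply this step to the boundary of a set with respect to
a reflection. Related exchanges occur in the pushing-pulling method \cite{AK99}. The compressions are standard in this
subject \cite{KF,ACZ,BL}, and splitting a set by parity is also a known device; see \cite{F17} for the cube. The exchanges
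reduce the problem to a question on a single sequence of radii. The truncated balls arise in Lemma \ref{layers}, which
solves that question for arbitrary coefficients.

Section \ref{se2} develops these tools, and Section \ref{se3} proves Theorem \ref{main}. In Section \ref{se4} we
deduce Theorem \ref{noball} and Corollary \ref{window}. Section \ref{se5} closes with an example and two problems.

\section{Preliminaries}\label{se2}

\subsection{Notation}

For a function $\psi$ and a finite set $A$ we write $\psi(A)=\sum_{x\in A}\psi(x)$. Given a symmetric function $\rho$
on pairs of points, we call $A$ \textit{$d$-bounded} if $\rho(x,x')\le d$ for all $x,x'\in A$, the case $x=x'$ included.
For $x\in Q$ let $x^+=\{i\in[n]:x_i>0\}$.

We split each even side into a binary coordinate and a distance from the core. For $x\in Q$ put $P=x^+\cap[e]$, and
define $y$ by
$$
y_i=x_i-1\quad(i\in P),\qquad y_i=-x_i\quad(i\in[e]\setminus P),\qquad y_i=x_i\quad(i>e).
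$$
The map $x\mapsto(P,y)$ identifies $Q$ with $2^{[e]}\times Y$, where
$$
Y=\prod_{i\le e}[0,q_i/2-1]\times\prod_{i>e}I_{q_i}.
$$
We have $\|x\|=|P|+\|y\|$, and the distance from $x$ to $C$ is $\|y\|$. A symmetric unimodal weight depends only on
$|y_1|,\dots,|y_n|$ and is non-increasing in each of them, so we also write it as $\mu(y)$.

For $E\subseteq[e]$ let $X_E=2^E\times Y$. On $X_E$ we use the function
$$
\rho\big((P,y),(P',y')\big)=|P\triangle P'|+\sum_{i\le e}(y_i+y_i')+\sum_{i>e}|y_i-y_i'| .
$$
It satisfies
\begin{equation}\label{par}
\rho(x,x')\equiv\|x\|+\|x'\|\pmod2 .
\end{equation}

\subsection{Shifting}

Order the integers as $0,1,-1,2,-2,\dots$. The first $a$ terms form the interval $I_a$. Let $X=I_q\times X'$ be a finite
set, and for $A\subseteq X$ and $u\in X'$ put $A(u)=\{a:(a,u)\in A\}$. The \textit{compression} of $A$ in the
coordinate $I_q$ replaces every section $A(u)$ by $I_{|A(u)|}$.

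\begin{lemma}\label{comp}
Suppose that $\rho((a,u),(a',u'))=|a-a'|+\rho'(u,u')$ for a symmetric function $\rho'$. Then the compression of a
$d$-bounded set is $d$-bounded.
\end{lemma}

\begin{proof}
Let $U,V$ be non-empty sections, possibly equal, of sizes $a$ and $a'$. Since
$$
(\max U-\min V)+(\max V-\min U)\ge a+a'-2,
$$
some point of $U$ and some point of $V$ are at distance at least $\lceil(a+a'-2)/2\rceil$. This number is the largest
distance between a point of $I_a$ and a point of $I_{a'}$.
\end{proof}

The lemma applies to every coordinate of $Q$ with the Manhattan distance. In $X_E$ it applies to the binary coordinates
$i\in E$ and to the coordinates $y_i$ with $i>e$. None of these compressions decreases a symmetric unimodal weight.
A subset of $Q$ is \textit{compressed} if it is fixed by all $n$ compressions, that is, if it is closed under replacing
coordinates by earlier terms of the order. Each non-trivial compression moves points to earlier positions, so
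every set becomes compressed after finitely many steps.

\begin{lemma}\label{split}
Let $A\subseteq Q$ be compressed and of diameter at most $d$. Then
\begin{equation}\label{plus}
\|x\|+\|x'\|-|x^+\cap x'^+|\le d\qquad\text{for all }x,x'\in A,
\end{equation}
and $A$ is a $d$-bounded subset of $X_{[e]}$.
\end{lemma}

\begin{proof}
Replace $x_i$ by $1-x_i$ whenever $x_i,x_i'>0$, and by $-x_i$ whenever $x_i,x_i'<0$. The new values come earlier in the
order, so the resulting point lies in $A$. Its distance from $x'$ is the left side of (\ref{plus}), which proves that
inequality.

A coordinate $i\le e$ contributes to the left side of (\ref{plus}) the amount $y_i+y_i'+1$ if $i\in P\cup P'$, and
$y_i+y_i'$ otherwise. A coordinate $i>e$ contributes at least $|y_i-y_i'|$. Hence $\rho(x,x')\le d$.
\end{proof}

\subsection{Boundary exchange}

Let $X$ be a finite set with a symmetric function $\rho$, and let $\sigma$ be an involution of $X$ with
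$\rho(\sigma x,\sigma x')=\rho(x,x')$. The \textit{boundary} of $A\subseteq X$ with respect to $\sigma$ is
$$
\partial A=\{x\in A:\sigma x\notin A\}.
$$
A partition $\partial A=D_0\cup D_1$ is \textit{admissible} if $\rho(\sigma x,x')\le d$ whenever $x$ and $x'$, not
necessarily distinct, lie in the same part. The next lemma is our form of the exchange in \cite{WF}.

\begin{lemma}\label{exch}
Let $A$ be $d$-bounded and let $\partial A=D_0\cup D_1$ be admissible. For $j=0,1$ put
$$
A_j=(A\setminus\partial A)\cup D_j\cup\sigma D_j .
$$
Then $A_0$ and $A_1$ are $\sigma$-invariant and $d$-bounded. For every $\sigma$-invariant function $\psi$,
$$
\psi(A_0)-\psi(A)=\psi(D_0)-\psi(D_1)=\psi(A)-\psi(A_1).
$$
\end{lemma}

\begin{proof}
The set $A\setminus\partial A$ is $\sigma$-invariant, and hence so is $A_j$. Every point of $A_j$ has the form $x$ or
$\sigma x$ with $x\in(A\setminus\partial A)\cup D_j$. Take two such points $x,x'$. Clearly
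$\rho(\sigma x,\sigma x')=\rho(x,x')\le d$. We also have $\rho(\sigma x,x')=\rho(x,\sigma x')\le d$. If both points are in
$D_j$, this is admissibility, and otherwise one of $\sigma x,\sigma x'$ belongs to $A$. The identity holds because
$\sigma D_j$ is disjoint from $A$ and $\psi(\sigma D_j)=\psi(D_j)$.
\end{proof}

By breaking ties suitably, we can obtain invariance under many involutions at once.

\begin{lemma}\label{tie}
Let $\psi_1,\dots,\psi_m$ and $\chi$ be $\sigma$-invariant functions, where $\chi$ takes the values $\pm1$. Suppose that $A$
maximizes $(\psi_1(A),\dots,\psi_m(A),\chi(A))$ lexicographically among the $d$-bounded sets, and that the partition of
$\partial A$ according to the value of $\chi$ is admissible. Then $A$ is $\sigma$-invariant.
\end{lemma}

\begin{proof}
By Lemma \ref{exch}, the vector of $A$ is the average of the vectors of $A_0$ and $A_1$. Neither of these is
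lexicographically larger, so all three are equal. Hence $|\partial A|=|\chi(D_0)-\chi(D_1)|=0$.
\end{proof}

\begin{lemma}\label{sym}
Let $E\subseteq[e]$, let $r\ge0$ be an integer and let $\mu$ be symmetric unimodal. Among the $2r$-bounded subsets of $X_E$
of maximum weight there is one of the form
$$
\{(P,y):|P|\le k(y)\},
$$
where $k:Y\to[-1,|E|]$ is invariant under changing the sign of $y_i$, for every $i>e$.
\end{lemma}

\begin{proof}
Put $\nu(x)=-\|x\|$ and $\chi(x)=(-1)^{\|x\|}$. Choose a $2r$-bounded set $A$ that maximizes $(\mu(A),\nu(A),\chi(A))$
lexicographically. Then every $(P,y)\in A$ has the following two properties.
\begin{itemize}
\item[(a)] If $P'\subseteq P$, then $(P',y)\in A$.
\item[(b)] If $i>e$ and $|a|<|y_i|$, then replacing $y_i$ by $a$ gives a point of $A$.
\end{itemize}
Indeed, if one of them failed, a compression would increase $\nu$ without decreasing $\mu$, and the new set would be
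$2r$-bounded by Lemma \ref{comp}.

Let $\sigma$ be either the change of sign of some $y_i$ with $i>e$, or the transposition of two elements $i,j\in E$ acting on
$P$. It preserves $\rho$, $\mu$, $\nu$ and $\chi$. Let $x=(P,y)\in\partial A$. We find a point $\hat x\in A$ that differs from
$\sigma x$ by one unit in one coordinate. For a change of sign we have $y_i\ne0$, and by (b) we may move the $i$th coordinate
of $\sigma x$ one step towards $0$. For a transposition, $P$ contains exactly one of $i,j$, and by (a) we may take
$\hat x=(P\setminus\{i,j\},y)$. Thus
$$
\rho(\sigma x,x')\le\rho(\hat x,x')+1\le2r+1\qquad\text{for all }x'\in A .
$$
If $\chi(x)=\chi(x')$, then the left side is even by (\ref{par}), and so it is at most $2r$. The partition of
$\partial A$ by $\chi$ is therefore admissible, and Lemma \ref{tie} shows that $A$ is $\sigma$-invariant.

So $A$ is invariant under all changes of sign and all permutations of $E$. Together with (a), this gives the required form.
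\end{proof}

\subsection{Choosing the radii}

Fix integers $\ell,r\ge0$ and put
$$
\theta=2r-\ell,\qquad w_0=\lceil\theta/2\rceil,\qquad w^*=\theta+1-w\quad(w\in\mathbb Z).
$$
As before, $b(k)=\sum_{i\le k}\binom\ell i$, so that $b(k)=0$ for $k<0$ and $b(k)+b(\ell-1-k)=2^\ell$ for all $k$.
Given a finitely supported sequence $(c_w)_{w\in\mathbb Z}$ of non-negative reals, define
\begin{equation}\label{tdef}
t_\tau=2^\ell\sum_{w\le\theta-\tau}c_w+\sum_{\theta-\tau<w\le\tau}b(r-w)\,c_w\qquad(w_0\le\tau\le r).
\end{equation}
Since $2^\ell-b(r-\tau^*)=b(r-\tau)$, we have
\begin{equation}\label{diff}
t_\tau-t_{\tau-1}=(c_\tau-c_{\tau^*})\,b(r-\tau)\qquad(w_0<\tau\le r).
\end{equation}
The following lemma makes no assumption on the signs of these differences.

\begin{lemma}\label{layers}
Let $k_w\in[-1,\ell]$ for $w\in\mathbb Z$. Suppose that
\begin{equation}\label{cons}
k_w+k_v\le2r-w-v\qquad\text{whenever }k_w,k_v\ge0\text{ and }w+v>\theta .
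\end{equation}
Then $\sum_wc_w\,b(k_w)\le\max_{w_0\le\tau\le r}t_\tau$.
\end{lemma}

\begin{proof}
Taking $v=w$ in (\ref{cons}), we see that for $w>\theta/2$ either $k_w=-1$ or $k_w\le r-w$. For $w>w_0$ put
$$
K_w=\max\{k_v+v-w:\ v\ge w,\ k_v\ge0\},
$$
with $K_w=-1$ if there is no such $v$. Then $k_w\le K_w$, and either $K_w=-1$ or $0\le K_w\le r-w$. Also
$K_w\ge K_{w+1}+1$ whenever $K_{w+1}\ge0$.

We claim that
\begin{equation}\label{pair}
b(k_{w^*})\le2^\ell-b(K_w)\qquad(w>w_0).
\end{equation}
This is clear if $K_w=-1$ or $k_{w^*}=-1$. Otherwise let $v$ attain the maximum in the definition of $K_w$. As $v+w^*>\theta$,
condition (\ref{cons}) gives $k_{w^*}\le2r-w^*-v-k_v=\ell-1-K_w$, and (\ref{pair}) follows.

The pairs $\{w,w^*\}$ with $w>w_0$ partition $\mathbb Z$, except that $w_0$ is left over when $\theta$ is odd. In that case
$b(k_{w_0})\le b(r-w_0)$. Put $\lambda_w=b(K_w)/b(r-w)\in[0,1]$ for $w_0<w\le r$. By (\ref{pair}) and (\ref{diff}),
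\begin{equation}\label{abel}
\sum_wc_w\,b(k_w)\le t_{w_0}+\sum_{w>w_0}(c_w-c_{w^*})\,b(K_w)=t_{w_0}+\sum_{w=w_0+1}^r\lambda_w(t_w-t_{w-1}).
\end{equation}

We next show that $\lambda_w$ is non-increasing. For $0\le a<\ell$, the quotient
$$
\frac{b(a)}{\binom{\ell}{a+1}}=\sum_{i\ge1}\frac{\binom{\ell}{a+1-i}}{\binom{\ell}{a+1}}
$$
is non-decreasing in $a$, because the binomial coefficients are log-concave. Hence $b(a+1)/b(a)$ is non-increasing for
$a\ge0$. Let $w_0<w<r$ and $a=K_{w+1}$. If $a=-1$, then $\lambda_{w+1}=0$. Otherwise $0\le a\le r-w-1$, and
$$
\lambda_{w+1}=\frac{b(a)}{b(r-w-1)}\le\frac{b(a+1)}{b(r-w)}\le\lambda_w .
$$

Finally, set $\lambda_{w_0}=1$ and $\lambda_{r+1}=0$. The right side of (\ref{abel}) equals
$\sum_{\tau=w_0}^r(\lambda_\tau-\lambda_{\tau+1})t_\tau$, which is a convex combination of the numbers $t_\tau$.
\end{proof}

\begin{prop}\label{model}
Let $E\subseteq[e]$ have size $\ell$, let $\mu$ be symmetric unimodal, and put $c_w=\sum_{\|y\|=w}\mu(y)$. Then every
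$2r$-bounded set $A\subseteq X_E$ satisfies $\mu(A)\le\max_{w_0\le\tau\le r}t_\tau$.
\end{prop}

\begin{proof}
We may assume that $A$ has the form given by Lemma \ref{sym}. Let $k_w$ be the largest value of $k(y)$ with $\|y\|=w$, and let
$k_w=-1$ if there is no such $y$. Then $\mu(A)\le\sum_wc_wb(k_w)$.

Suppose that $k_w,k_v\ge0$, and choose $y,y'$ attaining these two values. After changing signs, we may assume that
$y_i\ge0\ge y_i'$ for all $i>e$. Choose disjoint sets $P,P'\subseteq E$ with $|P|\le k_w$, $|P'|\le k_v$ and
$|P|+|P'|=\min\{\ell,k_w+k_v\}$. Both $(P,y)$ and $(P',y')$ lie in $A$, so
$$
\min\{\ell,k_w+k_v\}+w+v\le2r .
$$
If $w+v>\theta$, the minimum cannot be $\ell$. Thus (\ref{cons}) holds, and Lemma \ref{layers} applies.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{se3}

Let $r=\lfloor d/2\rfloor$. The proof has three cases. In the first two we compress $A$, so that $A$ is a $d$-bounded
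subset of $X_{[e]}$ by Lemma \ref{split}, and we put $c_w=\sum_{\|y\|=w}\mu(y)$. For the counting measure these are the
coefficients in (\ref{gf}).

\medskip
\textbf{Case 1: $d=2r$.}
Take $E=[e]$, so that $\ell=e$ and $\theta=d-e$. The ball $B(0,r)$ consists of the points $(P,y)$ with $|P|+\|y\|\le r$, and
$N_\tau$ consists of those with $\|y\|\le\tau$. Hence $\mu(T_\tau)=t_\tau$, and Proposition \ref{model} gives the result.

\medskip
\textbf{Case 2: $d=2r+1$ and $e\ge1$.}
Let $\sigma(P,y)=(P\triangle\{1\},y)$. This involution preserves $\rho$ and $\mu$. Partition $\partial A$ by the parity of
$\|x\|$. If $x,x'$ lie in the same part, then $\rho(\sigma x,x')$ is odd by (\ref{par}). It is at most
$\rho(x,x')+1\le2r+2$, and hence at most $d$. By Lemma \ref{exch}, there is a $\sigma$-invariant $d$-bounded set $\tilde A$
with $\mu(\tilde A)\ge\mu(A)$.

Take $E=[2,e]$, so that $\ell=e-1$ and again $\theta=d-e$. Put $A'=\tilde A\cap X_E$. For $x,x'\in A'$ we have
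$\rho(x,x')=\rho(\sigma x,x')-1\le2r$. Proposition \ref{model} now yields
$$
\mu(A)\le2\mu(A')\le2\max_\tau t_\tau .
$$
The ball $B(z_d,d/2)$ consists of the points $(P,y)$ with $|P\setminus\{1\}|+\|y\|\le r$. Therefore $\mu(T_\tau)=2t_\tau$. This
proves part (1), and also formula (\ref{size}).

\medskip
\textbf{Case 3: $d=2r+1$ and $e=0$.}
Write $q_i=2m_i+1$, where $m_1=\max_im_i$. Here we work in $Q$ with the Manhattan distance. Let $\eta(x)=1$ if $x_1>0$ and
$\eta(x)=0$ otherwise, and put $\nu(x)=-\|x\|$ and $\chi(x)=(-1)^{\|x\|+\eta(x)}$. Among the sets of diameter at most $d$,
choose $A$ to maximize $(|A|,\nu(A),\eta(A),\chi(A))$ lexicographically.

No compression increases $\nu(A)$, so every section of $A$ is of the form $I_a$ or $-I_a$. A compression in coordinate $i$
therefore only changes the sign of some negative entries $x_i$. For $i=1$ this would increase $\eta(A)$, and for $i\ge2$ it
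preserves all four quantities. So we may assume that $A$ is compressed.

Let $\mathcal F_w=\{x^+:x\in A,\ \|x\|=w\}$. By (\ref{plus}),
\begin{equation}\label{cross}
|F\cap F'|\ge w+v-d\qquad\text{for all }F\in\mathcal F_w,\ F'\in\mathcal F_v .
\end{equation}
Conversely, any families satisfying (\ref{cross}) define a set $\{x\in Q:x^+\in\mathcal F_{\|x\|}\}$ of diameter at most $d$,
because
\begin{equation}\label{tri}
\|x-x'\|\le\|x\|+\|x'\|-|x^+\cap x'^+|\qquad\text{for all }x,x'\in Q.
\end{equation}
Since $|A|$ is maximum, $A$ is the set defined by its own families $\mathcal F_w$.

\begin{claim}\label{shifted}
If $F\in\mathcal F_w$, $j\in F$ and $1\notin F$, then $(F\setminus\{j\})\cup\{1\}\in\mathcal F_w$.
\end{claim}

\begin{proof}[Proof of Claim \ref{shifted}]
Let $\omega_w(F)$ be the number of $x\in Q$ with $\|x\|=w$ and $x^+=F$. Writing $g_m=1+\xi+\cdots+\xi^{m-1}$, we have
$$
\sum_w\omega_w(F)\xi^w=\prod_{i\in F}\xi g_{m_i}\prod_{i\notin F}g_{m_i+1}.
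$$
The polynomial $g_{m_1}g_{m_j+1}-g_{m_j}g_{m_1+1}=(\xi^{m_j}-\xi^{m_1})/(1-\xi)$ has non-negative coefficients. Hence
replacing $j$ by $1$ in $F$ does not decrease $\omega_w(F)$.

Apply to every $\mathcal F_w$ the usual shift, which replaces $j$ by $1$ in each member that contains $j$ but not $1$, unless the
resulting set is already present. Applying the same shift to two cross-$t$-intersecting families leaves them
cross-$t$-intersecting \cite{F87}, so (\ref{cross}) is preserved. The set defined by the new families has at least as many
points of each norm as $A$. By the choice of $A$, it has exactly as many. If some member had moved, then $\eta$ would have
increased, which is impossible.
\end{proof}

Fix $j\ge2$, and let $\sigma$ change the sign of $x_j$. All four quantities are $\sigma$-invariant. Let $x,x'\in\partial A$ satisfy
$\chi(x)=\chi(x')$. As $A$ is compressed, $x_j$ and $x_j'$ are positive. Put $D=\|x\|+\|x'\|-|x^+\cap x'^+|$, so that $D\le d$.
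Applying (\ref{tri}) to $\sigma x$ and $x'$ gives $\|\sigma x-x'\|\le D+1$. We check that in fact $\|\sigma x-x'\|\le d$.
\begin{itemize}
\item If $x_1,x_1'>0$, then $|x_1-x_1'|\le x_1+x_1'-2$. This saves one unit in (\ref{tri}), so $\|\sigma x-x'\|\le D$.
\item If $x_1,x_1'\le0$, apply (\ref{cross}) to $(x^+\setminus\{j\})\cup\{1\}$ and $x'^+$, as Claim \ref{shifted} allows. This gives
$D\le d-1$.
\item If exactly one of $x_1,x_1'$ is positive, then $\|x\|+\|x'\|$ is odd. So $\|\sigma x-x'\|$ is odd, and it cannot equal $d+1$.
\end{itemize}
By Lemma \ref{tie}, $A$ is invariant under changing the sign of $x_j$, for every $j\ge2$.

Now let $x\in A$. Then $x'=(x_1,-x_2,\dots,-x_n)\in A$, and (\ref{plus}) gives $2\|x\|-\eta(x)\le2r+1$. Thus
$\|x\|\le r+\eta(x)$, which means that $x\in B(z_d,d/2)$. Part (2) follows, and Theorem \ref{main} is proved.

\section{Proofs of Theorem \ref{noball} and Corollary \ref{window}}\label{se4}

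\begin{proof}[Proof of Theorem \ref{noball}]
Here $\ell=e$, $r=(e+3)/2$, $\theta=3$, $w_0=2$ and $(c_0,c_1,c_2,c_3)=(1,6,12,8)$. Put $\beta=b((e-3)/2)$. By (\ref{tdef}) and
(\ref{diff}),
$$
t_2=13\cdot2^e,\qquad t_3=13\cdot2^e+2\beta,\qquad t_\tau\le t_3\quad(\tau\ge4).
$$
So the maximum is $t_3$, and it is attained by $T_3=B(0,d/2)\cup C$. We have $\beta=2^{e-1}-\binom{e}{(e-1)/2}$. The ratio
$\binom{e}{(e-1)/2}/2^e$ equals $126/512$ for $e=9$ and decreases to $0$ along the odd integers. Hence $\beta>2^{e-2}$, and
$t_3=(14-o(1))2^e$.

Consider a ball with centre $z=(a,p)\in\mathbb R^e\times\mathbb R^3$. Projecting $z$ onto the convex hull of $Q$ does not increase
any distance. So, by symmetry, we may assume that $a\in[0,1]^e$ and $p\in[0,1]^3$. If $p_i>\frac12$, then replacing $p_i$ by
$1-p_i$ interchanges its distances to $0$ and $1$ and reduces its distance to $-1$, so the ball does not get smaller. We may
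therefore assume that $p\in[0,\frac12]^3$.

For $\varepsilon\in\{0,1\}^e$ we have $\|\varepsilon-a\|=e/2+Z(\varepsilon)$, where
$Z(\varepsilon)=\sum_i(\varepsilon_i-\frac12)(1-2a_i)$. Complementing $\varepsilon$ changes the sign of $Z$. Let $M(R)$ be the number of
$y\in\{-1,0,1\}^3$ with $\|y-p\|\le R$, and put $G(u)=M(\frac32-u)+M(\frac32+u)$. Then
\begin{equation}\label{count}
|B(z,d/2)|=\frac12\sum_{\varepsilon}G(|Z(\varepsilon)|).
\end{equation}

\begin{claim}\label{27}
If $p\ne0$, then $G(u)\le27$ for every $u\ge0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{27}]
Let $U$ and $V$ be the balls in $\{-1,0,1\}^3$ with centre $p$ and radii $\frac32-u$ and $\frac32+u$. Then $U\subseteq V$, and every
point of $U$ is within distance $3$ of every point of $V$. We may assume that $U\ne\emptyset$. Since $p\in[0,\frac12]^3$, the set $U$ is
closed under replacing coordinates by $0$. We show that $V$ misses at least $|U|$ points.

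If $U=\{0\}$, then $V$ misses $(-1,-1,-1)$, whose distance from $p$ exceeds $3$ while $\frac32+u\le3$.

Suppose that $U$ consists of $0$ and $k\ge1$ of the six unit vectors. Each unit vector is at distance $4$ from four corners, and
each corner is at distance $4$ from three unit vectors. So $V$ misses at least $4k/3$ corners, and hence at least $k+1$.

In the remaining case, $U$ contains a point with exactly two non-zero coordinates. Up to a symmetry of the cube, $U$ contains
$(1,1,0)$, $(1,0,0)$ and $(0,1,0)$. Then $V$ misses the six corners having $-1$ in one of the first two coordinates. It also misses
the five points $(-1,-1,0)$, $(-1,0,\pm1)$ and $(0,-1,\pm1)$. On the other hand, $U$ has diameter at most $3$, so $|U|\le11$ by
Theorem \ref{main}(2).
\end{proof}

If $p\ne0$, then (\ref{count}) and Claim \ref{27} give $|B(z,d/2)|\le\frac{27}{2}\,2^e$. This is less than $t_3$ because
$\beta>2^{e-2}$, and it is also less than $(14-\frac18)2^e$.

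Now let $p=0$. Then $G(u)\le26$ for $u<\frac32$, while $G(\frac32)=28$ and $G(u)=27$ for $u>\frac32$. Let $n_0$ and $n_1$ be the numbers of
$\varepsilon$ with $Z(\varepsilon)=\frac32$ and $Z(\varepsilon)>\frac32$, respectively. By (\ref{count}),
$$
|B(z,d/2)|\le13\cdot2^e+2n_0+n_1 .
$$
The set $\{\varepsilon:Z(\varepsilon)\le-\frac32\}$ has $n_0+n_1$ points and lies in a ball of radius $(e-3)/2$. Theorem \ref{main}(1) for the
box $\{0,1\}^e$ gives $n_0+n_1\le\beta$. Thus $2n_0+n_1<2\beta$ if $n_1>0$ or $n_0=0$.

If $n_0>0$, then at least three of the coefficients $1-2a_i$ are non-zero, since each has absolute value at most $1$. If also $n_1=0$, then
$\frac32$ is the maximum of $Z$, and so $n_0\le2^{e-3}<\beta$. In every case $|B(z,d/2)|<t_3$.

For the last assertion we use the antichain argument of Erd\H os \cite{E45}. If $n_0>0$, choose three non-zero coefficients and fix the other
coordinates of $\varepsilon$. After complementing the coordinates with negative coefficients, the solutions of $Z=\frac32$ form an
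antichain in $\{0,1\}^3$. Hence $n_0\le\frac38\,2^e$. As $n_0+n_1\le2^{e-1}$, we obtain $2n_0+n_1\le\frac78\,2^e$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{window}]
Write each factor $1+2\xi+\cdots+2\xi^m$ of (\ref{gf}) as $(1+\cdots+\xi^m)+(\xi+\cdots+\xi^m)$ and expand. A product of polynomials with
non-negative, symmetric and unimodal coefficients is again of this kind. So $(c_w)$ is a sum of symmetric unimodal sequences whose
centres lie between $L/2$ and $(L+n-e)/2$. For $w>w_0$ we have $w>w^*$ and $w+w^*=d-e+1$.

If $d\le L+e-1$, then $w$ is at least as close as $w^*$ to each of these centres, and so $c_w\ge c_{w^*}$. By (\ref{diff}), the maximum is
attained at $\tau=r$, and $T_r=B(z_d,d/2)$.

If $d\ge L+n-1$, then in the same way $c_w\le c_{w^*}$, and the maximum is attained at $\tau=w_0$. When $d-e$ is even,
$T_{w_0}=N_{w_0}=B(o,d/2)$. When $d-e$ is odd,
$$
|T_{w_0}|=2^e\sum_{w<w_0}c_w+2^{e-1}c_{w_0}.
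$$
This is the size of $B(o',d/2)$, where $o'$ is obtained from $o$ by setting its first coordinate to $0$.
\end{proof}

\section{Concluding Remarks}\label{se5}

We have determined the largest subsets of given Manhattan diameter in every box, as far as their size is concerned, and have shown that
balls need not be among them. The reason for this failure is visible in (\ref{diff}). Raising the truncation level from $\tau-1$ to $\tau$
adds points at distance $\tau$ from the core and removes points at distance $\tau^*$. When all sides are even, the sequence $(c_w)$ is
symmetric and unimodal, so these trades all go the same way. Odd sides make it asymmetric, and then it can pay to make only some of the trades.

One might hope to find the best level by stopping as soon as $c_\tau<c_{\tau^*}$. The next example shows that this rule fails, which is why
Lemma \ref{layers} has to allow arbitrary signs.

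\begin{example}
Let $e$ be even, $Q=I_8\times I_2^{\,e-1}\times I_3^{\,3}$ and $d=e+6$. Then $w_0=3$ and
$$
(c_0,\dots,c_6)=(1,7,19,27,26,20,8).
$$
The differences $c_\tau-c_{\tau^*}$ for $\tau=4,5,6,7$ are $-1,1,1,-1$, and all later ones vanish. For $e=10$, the corresponding increments
$t_\tau-t_{\tau-1}$ are $-386,176,56,-11$, so the best level is $\tau=3$. As $e\to\infty$, each of the four increments has absolute value
$(\frac12-o(1))2^e$, so the best level is $\tau=6$.
\end{example}

Theorem \ref{main} gives the maximum for every $d$. It does not list all extremal sets, and so it does not by itself decide whether a ball with a
real centre ties with the best truncated ball.

\begin{problem}
Describe all largest subsets of diameter at most $d$ in a box. In particular, for which $d\in[L+e,L+n-2]$ is one of them a ball of radius $d/2$?
\end{problem}

Case 3 of the proof uses the counting measure, through Claim \ref{shifted}. This leaves one weighted case untreated.

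\begin{problem}
Let all sides of $Q$ be odd, let $d$ be odd, and let $\mu$ be symmetric unimodal. Is the maximum weight of a set of diameter at most $d$ always
attained by a ball of radius $d/2$ centred at the midpoint of an edge through the origin?
\end{problem}

\section*{Declaration of competing interest}
There is no competing interest to report.

\section*{Data availability}
This work involves no data.

\end{document}
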